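\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm ds}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tG}{\widetilde G}
\allowdisplaybreaks[1]

\begin{document}
\title[Uniqueness for the Keller--Segel system on the plane]{Uniqueness for measure data and self-similar asymptotics for the parabolic-parabolic Keller--Segel system on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic-parabolic Keller--Segel system on the plane, with relaxation time $\tau$ and with an arbitrary finite nonnegative measure as the initial density. For $\tau\le1/2$ we prove that a mild solution exists if and only if every atom has mass below $8\pi$, and that it is then unique. The value $1/2$ is optimal: without degradation of the signal, uniqueness fails for every $\tau>1/2$. For general $\tau$, uniqueness holds if the atoms also have mass at most $4\pi/\tau$. Without degradation, every solution of mass $M<8\pi$ with $\tau M\le4\pi$ converges to the self-similar solution, at an algebraic rate if its first moment is finite. No symmetry is assumed. The main ingredient is a strict Lyapunov functional in self-similar variables, where the free energy is no longer known to be monotone. It adds to the free energy a second entropy built from the self-similar profile, and its dissipation is controlled by optimal transport.
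\end{abstract}
\maketitle

\section{Introduction}

Cells that secrete a chemical and climb its gradient may either gather or disperse. The Keller--Segel system \cite{KS} is the basic model for this competition. We consider its parabolic-parabolic form on the plane,
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\partial_tu-\Delta u+\nabla\cdot(u\nabla v)=0,&&t>0,\ x\in\R^2,\\
&\tau\partial_tv-\Delta v+\lambda v=u,&&t>0,\ x\in\R^2,\\
&(u,v)|_{t=0}=(\mu,v_0),
\end{aligned}
\right.
\end{equation}
with $\tau>0$ and $\lambda\ge0$. Here $u$ is the density of the cells and $v$ that of the signal. We take $\mu$ in the set $\mathcal M_+$ of finite nonnegative Borel measures, and $v_0$ in the set $H^1_+$ of nonnegative functions in $H^1(\R^2)$. The mass $M=\mu(\R^2)$ is conserved. It is also unchanged by the scaling
\begin{equation}\label{scaling}
(u,v)\mapsto\bigl(r^2u(r^2t,x_0+rx),\ v(r^2t,x_0+rx)\bigr),
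\end{equation}
which turns $\lambda$ into $r^2\lambda$. Letting $r\to0$ at an atom of $\mu$, or $r\to\infty$ when $\lambda=0$, we arrive at a solution issued from a Dirac mass. Both the Cauchy problem for measures and the large-time behavior therefore lead to one question: must a solution issued from a Dirac mass be self-similar?

For integrable data, global existence is known for $M<8\pi$ by Calvez and Corrias \cite{CC} and Mizoguchi \cite{Mi}, and for $M=8\pi$ by Hosono \cite{Ho1}. Hosono \cite{Ho2} recently proved that radial solutions with $M<8\pi$ and $\lambda>0$ are bounded uniformly in time. That work, which is our starting point, also records that the approach to self-similarity for $\lambda=0$ has been established only under smallness assumptions. Naito \cite{Nai} treated small mass for $\tau=1$, and Carrapatoso and Mischler \cite{CM} treated radial perturbations of the profile for small $\tau$. Corrias, Escobedo and Matos \cite{CEM} proved that the self-similar profile is unique below a mass $\widetilde M(\tau)\in[4\pi,8\pi]$, which equals $8\pi$ for $\tau\le1/2$. In that range they obtained convergence, without a rate, for solutions that are assumed to decay like the heat kernel.

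For measure data, existence is known for small mass \cite{Bi} and for large $\tau$ \cite{BGK}, and uniqueness is known for small mass \cite{BGK}. Some restriction is necessary. Biler, Corrias and Dolbeault \cite{BCD} found two self-similar solutions with the same mass $M>8\pi$ when $\tau$ is large, and Biler, Guerra and Karch \cite{BGK} observed that these are two mild solutions with the same initial data.

The parabolic-elliptic case $\tau=0$ is much better understood. Subcritical solutions become self-similar \cite{BDP,CD}, and Bedrossian and Masmoudi \cite{BM} proved well-posedness for all measures whose atoms are below $8\pi$; see also \cite{BZ}. Their theorem parallels the results of Gallay and Wayne \cite{GW} and Gallagher and Gallay \cite{GG} on the planar vorticity equation. In both equations an entropy decreases in self-similar variables. For $\tau>0$ this structure is lost, because the change of variables adds a drift to the second equation. The derivative of the rescaled free energy then contains a term without a sign.

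In this paper we construct a Lyapunov functional that removes this obstacle. By a \emph{mild solution} on $(0,T]$ we mean a pair $(u,v)$ such that $0\le u\in C((0,T];L^1\cap L^\infty)$, the quantity $\|u(t)\|_1+t\|u(t)\|_\infty$ is bounded on $(0,T]$, and
\begin{equation}\label{mild}
\begin{aligned}
u(t)&=e^{t\Delta}\mu-\int_0^t\nabla\cdot e^{(t-s)\Delta}(u\nabla v)(s)\dd s,\\
v(t)&=e^{t(\Delta-\lambda)/\tau}v_0+\frac1\tau\int_0^te^{(t-s)(\Delta-\lambda)/\tau}u(s)\dd s.
\end{aligned}
\end{equation}
No smallness is required of the bound. Let $A(\mu):=\max_x\mu(\{x\})$ be the mass of the largest atom. Our main results are the following.

\begin{theorem}\label{thm1}
Let $\tau>0$, $\lambda\ge0$ and $(\mu,v_0)\in\mathcal M_+\times H^1_+$.
\begin{enumerate}
\item[(i)] If $A(\mu)<8\pi$, then \eqref{KS} has a mild solution on some interval $(0,T]$. It is global if $\mu(\R^2)<8\pi$.
\item[(ii)] If $A(\mu)<8\pi$ and $\tau A(\mu)\le4\pi$, then \eqref{KS} has at most one mild solution on any interval $(0,T]$.
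\item[(iii)] If $\tau\le1/2$ and $A(\mu)\ge8\pi$, then \eqref{KS} has no mild solution.
\end{enumerate}
\end{theorem}

For $\tau\le1/2$ this settles existence and uniqueness for all data. That range of $\tau$ cannot be enlarged.

\begin{theorem}\label{thm2}
Let $\lambda=0$. Mild solutions of \eqref{KS} are unique for all $(\mu,v_0)\in\mathcal M_+\times H^1_+$ if and only if $\tau\le1/2$. For every $\tau>1/2$ there is $M^*>8\pi$ such that $(M\delta_0,0)$ gives rise to two different self-similar solutions whenever $8\pi<M<M^*$.
\end{theorem}

Suppose now that
\begin{equation}\label{range}
0<M<8\pi,\qquad \tau M\le4\pi .
\end{equation}
This covers all subcritical masses if $\tau\le1/2$, and all $M\le4\pi$ in the classical case $\tau=1$. We write $(u^M,v^M)$ for the self-similar solution with $\lambda=0$ and data $(M\delta_0,0)$; see Appendix \ref{app}.

\begin{theorem}\label{thm3}
Let $\lambda=0$ and $(\mu,v_0)\in\mathcal M_+\times H^1_+$, and let $M=\mu(\R^2)$ satisfy \eqref{range}. Then the solution of \eqref{KS} satisfies
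\[
\|u(t)-u^M(t)\|_1+t\|u(t)-u^M(t)\|_\infty+\sqrt t\,\|\nabla v(t)-\nabla v^M(t)\|_\infty\to0\quad\text{as }t\to\infty .
\]
If $\int|x|\dd\mu<\infty$, this quantity is $O(t^{-\kappa})$, where $\kappa>0$ depends only on $\tau$ and $M$.
\end{theorem}

On the way we show that $\|u(t)\|_\infty=O(1/t)$ for all $\tau>0$, $\lambda\ge0$ and $M<8\pi$ (Proposition \ref{decay}), so the boundedness in \cite{Ho2} needs no symmetry. For integrable data this also supplies the decay assumed in \cite{CEM}. Our proof of Theorem \ref{thm3} does not use the convergence result of that paper. We do not know whether Theorem \ref{thm1}(ii) and Theorem \ref{thm3} extend to all masses between $4\pi/\tau$ and $8\pi$ when $\tau>1/2$.

Theorem \ref{thm2} calls for a comment. The computations in \cite{BCD} suggested that self-similar masses above $8\pi$ first occur near $\tau=0.63$, and Theorem 4 of the arXiv version of \cite{BCD} places this threshold strictly above $1/2$. Lemma \ref{mass} shows that it equals $1/2$.

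\medskip
\noindent\textbf{Sketch of the proofs.}
Let $(n,c)$ be the solution in the variables $s=\ln t$ and $y=x/\sqrt t$, and put $z=|y|^2/4$. Let $U(z)$, $V(z)$ be the self-similar profile and $q=-zV'$. Define a convex function $\Phi$ by $\Phi'(U(z))=-z$. Our Lyapunov functional is
\begin{equation}\label{L}
\mathcal L=\frac1{4\pi}\int_{\R^2}\Bigl[n\ln n-nc+\frac12|\nabla c|^2+zn\Bigr]+\bigl[\Phi(n)+zn\bigr]+\tau qc\ \mathrm dy.
\end{equation}
The first bracket is the rescaled free energy. The second is an entropy relative to $U$. The terms involving $n\,y\cdot\nabla c$ in their derivatives cancel. After completing a square, we are left with a functional of $n$ alone. We show that $U$ minimizes it, using the Brenier map from $n$ to $U$, the convexity of $U^{-1/2}$, and a pointwise inequality. This gives uniqueness for a Dirac mass. The linearized version of the same computation shows that the profile is nondegenerate. Theorem \ref{thm1}(ii) and Theorem \ref{thm3} then follow by rescaling the normalized difference of two solutions.

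The second bracket in \eqref{L} is modeled on the functional that Blanchet, Carlen and Carrillo \cite{BCC} used for $\tau=0$ and $M=8\pi$, where $\Phi(n)$ is a multiple of $-\sqrt n$. The transport argument follows the method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The reduction of the Dirac problem to complete orbits is the strategy of \cite{GW}.

\medskip
Section \ref{s2} contains the a priori estimates and a compactness lemma. Section \ref{s3} treats solutions issued from a Dirac mass. The three theorems are proved in Section \ref{s4}. Appendix \ref{app} establishes the properties of the profiles that we need.

\section{A priori estimates and compactness}\label{s2}

Let $G_t$ be the heat kernel and $\tG_t:=G_{3t/2}$. We use the following standard consequences of \eqref{mild}. A mild solution conserves mass and is smooth for $t>0$. All derivatives of $u$ lie in $L^1\cap L^\infty$, and all derivatives of $v$ lie in $L^2$, locally uniformly in $t>0$. For nonnegative data in $(L^1\cap L^\infty)\times(H^1\cap W^{1,\infty})$, the contraction principle gives a unique local solution with $u$ and $\nabla v$ bounded. It can be continued as long as $\|u(t)\|_\infty$ stays bounded. Splitting the second integral in \eqref{mild} at $t/2$ gives
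\begin{equation}\label{gradv}
\sqrt t\,\|\nabla v(t)\|_\infty\le\sqrt t\,\|\nabla e^{t\Delta/\tau}v_0\|_\infty+C(\tau)\Bigl(M+\sup_{t/2\le s\le t}s\|u(s)\|_\infty\Bigr).
\end{equation}
Since $v_0\in H^1$, the first term on the right is bounded and tends to zero as $t\to0$ and as $t\to\infty$. In particular, every mild solution on $(0,T]$ satisfies
\begin{equation}\label{K}
\|\nabla v(t)\|_\infty\le K/\sqrt t
\end{equation}
for some $K$.

\subsection{Estimates under the bound \eqref{K}}

\begin{lemma}\label{linear}
Assume \eqref{K}, and let $\Gamma(t,x;s,y)$ be the fundamental solution of $\partial_tw=\Delta w-\nabla\cdot(w\nabla v)$. There are $C$ and $\theta\in(0,1/2)$, depending only on $K$, such that for $0<s<t\le T$,
\begin{equation}\label{Gam}
\Gamma(t,x;s,y)+\sqrt{t-s}\,(s/t)^{\frac12-\theta}|\nabla_y\Gamma(t,x;s,y)|\le C\tG_{t-s}(x-y).
\end{equation}
Moreover, for $s<t/4$,
\begin{equation}\label{Gam2}
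|\Gamma(t,x;s,y)-\Gamma(t,x;s,0)|\le C\Bigl(\frac{s+|y|^2}t\Bigr)^{\theta}\bigl(\tG_t(x)+\tG_t(x-y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$. The function $h(s,y)=\Gamma(t,x;s,y)$ solves
\begin{equation}\label{back}
\partial_sh+\Delta h+\nabla v\cdot\nabla h=0 .
\end{equation}
For $s\ge t/4$ the drift is bounded by $2K/\sqrt t$. The usual iteration of Duhamel's formula then gives $h+\sqrt{t-s}\,|\nabla h|\le CG_{17(t-s)/16}(x-y)$, which proves \eqref{Gam} in this case.

For $s\le t/2$ we compare $h$ with the supersolutions $\exp(\xi\cdot y-|\xi|^2s-2K|\xi|\sqrt s)$ of \eqref{back}, starting from the bound at $s=t/2$. This yields
\[
h(s,y)\le\frac Ct\exp\Bigl(\frac{17}{16}t|\xi|^2+2K\sqrt t\,|\xi|-\xi\cdot(x-y)\Bigr),\qquad\xi\in\R^2 .
\]
Fix $y_0$, and put $L=8(3+2K)$ and $Q_r=(0,r^2]\times B_{Lr}(y_0)$. The choice $\xi=8(x-y)/(17t)$ gives
\begin{equation}\label{supQ}
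\sup_{Q_{\sqrt{t/2}}}h\le CG_{9t/8}(x-y_0).
\end{equation}
For $s<t/4$ the right-hand side is at most $C\tG_{t-s}(x-y_0)$.

We claim that the oscillation of a solution of \eqref{back} on $Q_{r/2}$ is at most a fixed fraction of its oscillation on $Q_r$. By scaling and an affine change of $h$, we may assume that $r=1$, that $0\le h\le1$ on $Q_1$, and that $h(3/4,y_0)\ge1/2$. Harnack's inequality gives $h(1/2,\cdot)\ge\varepsilon=\varepsilon(K)>0$ on $B_{3L/4}(y_0)$. For $y_1\in B_{L/2}(y_0)$, the function
\[
\varepsilon\Bigl[1-\frac4L\Bigl(\sqrt{1+|y-y_1|^2}+2(1-s)+2K(1-\sqrt s)\Bigr)\Bigr]
\]
is a subsolution. It is at most $\varepsilon$, and it is negative on $\partial B_{L/4}(y_1)$. Hence $h(s,y_1)\ge\varepsilon/2$ for $0<s\le1/2$, which proves the claim.

By iteration, $\operatorname{osc}_{Q_r}h\le C(r^2/t)^\theta G_{9t/8}(x-y_0)$ for $r^2\le t/2$. The interior gradient estimate on $[s,2s]\times B_{\sqrt s}(y_0)$ now gives \eqref{Gam} for $s<t/4$. Taking $y_0=0$ and $r^2=s+|y|^2$ gives \eqref{Gam2} when $r^2\le t/2$. In the remaining case \eqref{Gam2} follows from \eqref{supQ}.
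\end{proof}

\begin{lemma}\label{diff}
Let $(u_i,v_i)$, $i=1,2$, be mild solutions that satisfy \eqref{K} and have initial densities $\mu_i$ of equal mass. Put $d(t)=\sqrt t\,\|\nabla(v_1-v_2)(t)\|_\infty$. Then $u_i(t)\le C\tG_t*\mu_i$, and
\[
|u_1-u_2|(t)\le C\,\tG_t*\mu_2\int_0^1\frac{d(rt)\dd r}{r^{1-\theta}\sqrt{1-r}}+R(t),
\]
where $C=C(K)$ and $\|R(t)\|_1+t\|R(t)\|_\infty\le Ct^{-\theta}\int|y|^{2\theta}\dd|\mu_1-\mu_2|$.
\end{lemma}

\begin{proof}
Let $h$ be as in the previous proof, with $v=v_1$. By \eqref{mild} and \eqref{Gam}, for fixed $(t,x)$,
\[
\Bigl|\int h(\varepsilon)u_i(\varepsilon)\dd y-\int h(\varepsilon)\dd\mu_i\Bigr|\le CM\sqrt\varepsilon\,\|\nabla h(\varepsilon)\|_\infty\to0\quad\text{as }\varepsilon\to0 .
\]
Since $u_1(t,x)=\int h(\varepsilon)u_1(\varepsilon)\dd y$, the bound for $u_1$ follows from \eqref{Gam}, and the bound for $u_2$ follows by symmetry. Next,
\[
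(u_1-u_2)(t,x)=\int h(\varepsilon)(u_1-u_2)(\varepsilon)\dd y+\int_\varepsilon^t\!\!\int u_2\nabla h\cdot\nabla(v_1-v_2)\dd y\dd s .
\]
We estimate the last term by \eqref{Gam} and the identity $\tG_{t-s}*\tG_s=\tG_t$. The other term equals $\int(h(\varepsilon,y)-h(\varepsilon,0))\dd(\mu_1-\mu_2)(y)+o(1)$, and we estimate it by \eqref{Gam2}.
\end{proof}

\begin{lemma}\label{compact}
Let $(u_j,v_j)$ be mild solutions on $(0,T]$ with data $(\mu_j,v_{0,j})$ and degradation rates $\lambda_j\to\lambda$. Assume that their masses are bounded and that \eqref{K} holds with a common $K$. Assume also that $\mu_j\to\mu$ vaguely, and that $\nabla e^{t\Delta}v_{0,j}\to\nabla e^{t\Delta}v_0$ pointwise for some $v_0\in H^1_+$ and all $t>0$. Then a subsequence of $(u_j,\nabla v_j)$ converges locally uniformly on $(0,T]\times\R^2$ to $(u,\nabla v)$, where $(u,v)$ is a mild solution with data $(\mu,v_0)$.
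\end{lemma}

\begin{proof}
By Lemma \ref{diff}, $\|u_j(t)\|_1+t\|u_j(t)\|_\infty\le C$. Away from $t=0$, both $u_j$ and $\nabla v_j$ are therefore bounded solutions of heat equations whose sources are first derivatives of bounded functions. So they are locally equicontinuous, and a subsequence converges. We pass to the limit in the first formula of \eqref{mild} and in the gradient of the second. For fixed $s$ the integrands converge pointwise, because $\nabla G_{t-s}\in L^1$. For fixed $t$ they are dominated by $Cs^{-1/2}(t-s)^{-1/2}$, by the $L^1$ bound for $s<t/2$ and the $L^\infty$ bound for $s>t/2$.
\end{proof}

\subsection{Decay for subcritical mass}
The next proof combines the modified entropy of Nagai \cite{Na} with the idea from \cite{Ho2} of bounding the free energy from above by its dissipation. In place of radial symmetry we use the sharp inequality of Del Pino and Dolbeault \cite{DD},
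\begin{equation}\label{GN}
\pi\|f\|_6^6\le\|\nabla f\|_2^2\,\|f\|_4^4,\qquad f\in H^1(\R^2).
\end{equation}

\begin{proposition}\label{decay}
Let $0<M_0<8\pi$ and $B>0$. There is $C=C(\tau,M_0,B)$, independent of $\lambda\ge0$, such that every mild solution of mass at most $M_0$ satisfies $t\|u(t)\|_\infty\le C$ whenever $\|v_0\|_2\le B\sqrt t$. In particular, every such solution extends globally.
\end{proposition}

\begin{proof}
By \eqref{scaling} it suffices to bound $\|u(1)\|_\infty$ when $\|v_0\|_2\le B$. By \eqref{mild} we have $v\ge0$, and $\|v\|_2+\|v\|_3\le C$ on $[1/4,1]$. Put $J=\nabla u-u\nabla v$, $\mathcal S=\int(1+u)\ln(1+u)\dd x$, and
\[
\mathcal E=\mathcal S-\int uv\dd x+\frac12\|\nabla v\|_2^2+\frac\lambda2\|v\|_2^2,\qquad
\mathcal D=\int\frac{|J|^2}{1+u}\dd x+\tau\|\partial_tv\|_2^2 .
\]
Since $\nabla(\ln(1+u)-v)=(J-\nabla v)/(1+u)$, we have
\begin{equation}\label{E1}
\mathcal E'\le-\tfrac12\mathcal D+\tfrac12\|\nabla v\|_2^2 .
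\end{equation}
Let $f=(u^{1/4}-1)_+$ and $\eta=(u^{1/2}-1)_+$. Integration by parts gives
\begin{align*}
8\|\nabla f\|_2^2&=\int\frac Ju\cdot\nabla\eta\dd x+\int\eta\,(u-\lambda v-\tau\partial_tv)\dd x\\
&\le C\sqrt{\mathcal D}\,(\|\nabla f\|_2+1)+\int_{\{u>1\}}u^{3/2}\dd x .
\end{align*}
By \eqref{GN}, the last integral is at most $(1+\varepsilon)\pi^{-1}M_0\|\nabla f\|_2^2+C(\varepsilon)$. As $M_0<8\pi$, we conclude that $\int u^{3/2}\dd x\le C(1+\mathcal D)$. Now $\mathcal S\le C\int(u+u^{4/3})\dd x$ and $\|\nabla v\|_2^2+\lambda\|v\|_2^2=\int v(u-\tau\partial_tv)\dd x$. H\"older's inequality therefore gives
\[
\mathcal S+\|\nabla v\|_2^2+\lambda\|v\|_2^2\le C(1+\mathcal D)^{2/3}.
\]
With \eqref{E1} this yields $\mathcal E'+\frac14\mathcal D+C^{-1}\mathcal E_+^{3/2}\le C$ on $[1/4,1]$. Hence $\mathcal E\le C$ on $[1/2,1]$.

For a lower bound we use the Trudinger--Moser inequality in the form $\int(e^{4\pi w^2}-1)\dd x\le C$ for $\|w\|_{H^1(\R^2)}\le1$; see \cite{Ru}. With $w=v/\|v\|_{H^1}$ and $\beta=M_0/8\pi$ we have
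\[
v\le4\pi\beta w^2+\frac{\|v\|_{H^1}^2}{16\pi\beta},\qquad 4\pi w^2u\le(1+u)\ln(1+u)+e^{4\pi w^2}-1 .
\]
So $\mathcal E\ge(1-\beta)\mathcal S-C$. It follows that $\mathcal S\le C$ on $[1/2,1]$ and that $\int_{1/2}^1\|\partial_tv\|_2^2\dd t\le C$.

The rest is a standard iteration. We have
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_2^2+2\|\nabla u\|_2^2\le\|u\|_3^3+\tau\|\partial_tv\|_2\|u\|_4^2 .
\]
Apply $\|w\|_3^3\le C\|w\|_1\|\nabla w\|_2^2$ to $w=(u-L)_+$ with $L$ large, noting that $\|w\|_1\le\mathcal S/\ln L$. This gives $\|u\|_3^3\le\frac12\|\nabla u\|_2^2+C$. By the inequalities of Ladyzhenskaya and Nash, $Y=\|u\|_2^2$ then satisfies
\[
Y'+C^{-1}Y^2\le C\|\partial_tv\|_2^2\,Y+C .
\]
Thus $Y\le C$ on $[3/4,1]$. Duhamel's formula now bounds, in turn, $\|\nabla v\|_6$ on $[7/8,1]$, $\|u\|_4$ on $[15/16,1]$, and $\|u(1)\|_\infty$.
\end{proof}

\section{Solutions issued from a Dirac mass}\label{s3}

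In this section $\lambda=0$, and $(u,v)$ is a mild solution with data $(M\delta_0,0)$, where $M=4\pi m>0$. By scaling we may assume that it is defined on $(0,1]$. We write
\[
u(t,x)=t^{-1}n(s,y),\quad v(t,x)=c(s,y),\quad s=\ln t,\quad y=x/\sqrt t,\quad z=|y|^2/4,
\]
and $\av f:=\frac1{4\pi}\int_{\R^2}f\dd y$. For a function of $z$ we have $\av f=\int_0^\infty f\dd z$ and $\Delta f=(zf')'$. Also $|\nabla z|^2=z$ and $\av n=m$. With $g:=\partial_sc-\nabla z\cdot\nabla c$, the system becomes
\begin{equation}\label{ss}
\partial_sn=\nabla\cdot\bigl(n\nabla(\ln n-c+z)\bigr),\qquad\tau g=\Delta c+n .
\end{equation}

Lemma \ref{diff} gives $u\le C\tG_t$, and then \eqref{mild} gives a Gaussian bound for $v$. By interior parabolic estimates and the Gaussian lower bound for $\Gamma$ on $[t/2,t]$ (see \cite{Ar}), for each derivative $\partial^\alpha$ in $(s,y)$ we have
\begin{equation}\label{gauss}
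|\partial^\alpha n|+|\partial^\alpha c|+\frac{|\nabla n|^2}n\le Ce^{-z/C},\qquad n\ge e^{-C(1+z)},
\end{equation}
uniformly for $s\le0$. For the third term we used $|\nabla n(y)|^2\le Cn(y)\|n\|_{C^2(B_1(y))}$, which holds for positive functions. If $M<8\pi$, then \eqref{gauss} holds uniformly for $s\in\R$, by Proposition \ref{decay} and \eqref{gradv}. These bounds justify the computations below. They also show that all the functionals we differentiate are bounded in $s$.

\subsection{An energy identity}
Put $\mathcal F=\av{n\ln n-nc+\frac12|\nabla c|^2+2zn}$. The coefficient of $zn$ is twice the usual one.

\begin{lemma}\label{identity}
Let $\Lambda(z)$ be smooth and exponentially decaying together with its derivative. Then
\[
\dds\bigl(\mathcal F+\av{\Lambda'c}\bigr)+\av{n|\nabla(\ln n-c+z)|^2}=m-\av{(z-\Lambda)n}+\av{(\Lambda'-\tau\Lambda)g-\tau g^2}.
\]
\end{lemma}

\begin{proof}
Let $p=\ln n-c$. In two dimensions $\av{\Delta c\,\nabla z\cdot\nabla c}=0$. Therefore $\tau\av{g\,\partial_sc}=\tau\av{g^2}+\av{n\nabla z\cdot\nabla c}$. Also $\av{n\nabla p\cdot\nabla z}=-m-\av{n\nabla z\cdot\nabla c}$. By \eqref{ss},
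\[
\dds\av{n\ln n-nc+\tfrac12|\nabla c|^2}=\av{p\,\partial_sn}-\tau\av{g\,\partial_sc}=m-\av{n|\nabla p|^2}-\tau\av{g^2}.
\]
To this we add
\begin{align*}
\dds\av{2zn}&=-2\av{n\nabla p\cdot\nabla z}-2\av{zn},\\
\dds\av{\Lambda'c}&=\av{\Lambda'g}+\av{\nabla\Lambda\cdot\nabla c}=\av{\Lambda'g}+\av{\Lambda(n-\tau g)}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{none}
If $\tau\le1/2$, then $M<8\pi$.
\end{proposition}

\begin{proof}
Take $\Lambda=-2e^{-\tau z}$. The last term in Lemma \ref{identity} is at most $4\tau\av{e^{-2\tau z}}=2$, so
\[
\dds\bigl(\mathcal F+\av{\Lambda'c}\bigr)\le2-m-\av{(z-2+2e^{-\tau z})n}.
\]
For $\tau\le1/2$, the weight $z-2+2e^{-\tau z}$ is positive and increasing on $(0,\infty)$. By \eqref{gauss}, the last average is bounded below by a positive constant. If $m\ge2$, a bounded function on $(-\infty,0]$ would thus have its derivative below a negative constant, which is impossible.
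\end{proof}

\subsection{The Lyapunov functional}
From now on we assume \eqref{range}, that is, $m<2$ and $\tau m\le1$. Fix a profile $(U,V)$ with $\av U=m$, as in Appendix \ref{app}. With $q=-zV'$ and $a=U(0)$, it satisfies
\begin{equation}\label{ode}
U'=-\Bigl(1+\frac qz\Bigr)U,\qquad q'=U-\tau q,\qquad q(0)=0 .
\end{equation}
To handle densities that exceed $a$, we extend $U$ by
\[
U(z)=a(1+z/\ell)^{-2}\quad\text{for }-\ell<z<0,\qquad\ell=\frac2{1+a}.
\]
Then $U$ is a decreasing $C^1$ bijection from $(-\ell,\infty)$ onto $(0,\infty)$. On $(-\ell,\infty)$ we define
\[
\gamma=-\frac{U'}U,\qquad k(z)=\int_z^\infty U\dd\zeta,\qquad Z=z\gamma+k,\qquad\Theta=1-Z'+\frac\tau2k .
\]
For $z\ge0$, \eqref{ode} gives
\begin{equation}\label{Z}
Z=z+q+k,\qquad Z'=1-\tau q,\qquad\Theta=\frac\tau2(2q+k),\qquad\Theta'=\frac\tau2U-\tau^2q .
\end{equation}
For $z<0$ we find $\gamma=2/(z+\ell)$, $Z'=U/a$ and $\Theta'=U(\gamma/a-\tau/2)$. In particular, $Z'$ and $\Theta$ are continuous at $0$. By Lemma \ref{profile}(i) at $z=0$ we have $(1+a)/a\ge1/m\ge\tau$, so $\Theta'>0$ for $z<0$. Together with Lemma \ref{profile}, this shows that on the whole interval $(-\ell,\infty)$,
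\begin{gather}
\gamma\text{ is decreasing},\qquad U^{-1/2}\text{ is convex},\label{H1}\\
Z'+\nu\,\Theta'>0\qquad\text{for all }0\le\nu\le k/U.\label{H2}
\end{gather}
At $z=0$, \eqref{H2} holds for both one-sided derivatives.

Let $X:(0,\infty)\to(-\ell,\infty)$ be the inverse function of $U$, and set
\[
\Phi(\xi)=-\int_0^\xi X(\xi')\dd\xi',\qquad P(\xi)=k(X(\xi)).
\]
Then $P'(\xi)=\xi\Phi''(\xi)=1/\gamma(X(\xi))$. By \eqref{H1}, $P$ is increasing and concave, and $P(0+)=0$. The functional \eqref{L} is $\mathcal L=\mathcal F+\av{\Phi(n)}+\tau\av{qc}$. To describe its dissipation, we define for $z\ge0$ and $\zeta>-\ell$
\[
E(z,\zeta)=U(\zeta)\bigl(Z(z)-Z(\zeta)\bigr)-k(\zeta)-\frac\tau4\bigl(2q(z)+k(z)-k(\zeta)\bigr)^2 .
\]
The goal of this subsection is the following result.

\begin{proposition}\label{dirac}
Under \eqref{range} we have
\begin{equation}\label{lyap}
\dds\mathcal L+\av{E(z,X(n))-E(z,z)}+\tau\av{\Bigl(g-q+\frac{P(n)-k}2\Bigr)^2}\le0 .
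\end{equation}
Consequently $(n,c)\equiv(U,V)$. That is, $(u^M,v^M)$ is the only mild solution with data $(M\delta_0,0)$.
\end{proposition}

We need two lemmas. The first shows that the second term in \eqref{lyap} is nonnegative and vanishes only for $n=U$.

\begin{lemma}\label{pointwise}
We have $E(z,\zeta)>E(z,z)$ whenever $\zeta\ne z$.
\end{lemma}

\begin{proof}
By the definition of $\Theta$ and by \eqref{Z},
\[
\partial_\zeta E(z,\zeta)=-U'(\zeta)\bigl(Z(\zeta)-Z(z)\bigr)+U(\zeta)\bigl(\Theta(\zeta)-\Theta(z)\bigr).
\]
Hence
\[
E(z,\zeta)-E(z,z)=\int_z^\zeta\Bigl[Z'(r)+\frac{k(r)-k(\zeta)}{U(r)-U(\zeta)}\,\Theta'(r)\Bigr]\bigl(U(r)-U(\zeta)\bigr)\dd r,
\]
since both sides vanish at $\zeta=z$ and have the same derivative in $\zeta$. The quotient is the slope of a chord of $P$ with one endpoint at $U(r)$. As $P$ is increasing and concave with $P(0+)=0$, this slope lies between $0$ and $k(r)/U(r)$. The bracket is therefore positive by \eqref{H2}. The other factor has the sign of $\zeta-z$.
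\end{proof}

The second lemma is an inequality of Gagliardo--Nirenberg type for which $U$ is an optimizer.

\begin{lemma}\label{transport}
Let $n$ be a positive $C^1$ function with $\av n=m$ and $n+|\nabla n|^2/n\le Ce^{-z/C}$. Then, with $X=X(n)$,
\[
\av{\Phi''(n)|\nabla n|^2}\ge\av{n\bigl(2-X\gamma(X)\bigr)} .
\]
\end{lemma}

\begin{proof}
By Brenier's theorem \cite{Br} there is a convex function $\varphi$ on $\R^2$ whose gradient pushes $n\dd y$ forward to $U(z)\dd y$. Put $\Sigma=|\nabla\varphi|^2/4$, so that $\av{n\Sigma}=\av{zU}<\infty$. By \cite{Mc}, $n=U(\Sigma)\det D^2\varphi$ almost everywhere, where $D^2\varphi$ is the Aleksandrov Hessian. Since $\Phi''(n)=1/(n\gamma(X))$, Young's inequality gives
\[
\Phi''(n)|\nabla n|^2\ge-\nabla n\cdot\nabla\varphi-n\gamma(X)\Sigma .
\]
The distributional Laplacian of $\varphi$ dominates $\operatorname{tr}D^2\varphi$, and $(n+|\nabla n|)|\nabla\varphi|$ is integrable. Therefore
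\[
-\av{\nabla n\cdot\nabla\varphi}\ge\av{n\operatorname{tr}D^2\varphi}\ge2\av{n\sqrt{\det D^2\varphi}}=2\av{n\sqrt{U(X)/U(\Sigma)}} .
\]
Finally, the convex function $U^{-1/2}$ lies above its tangent at $X$. This says that $2\sqrt{U(X)/U(\Sigma)}\ge2+\gamma(X)(\Sigma-X)$. The terms containing $\Sigma$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dirac}]
By \eqref{ss},
\begin{align*}
\dds\av{\Phi(n)}&=-\av{\Phi''(n)|\nabla n|^2}+\av{\nabla P(n)\cdot\nabla(c-z)}\\
&=-\av{\Phi''(n)|\nabla n|^2}+\av{P(n)(1+n-\tau g)} .
\end{align*}
We add Lemma \ref{identity} with $\Lambda=-(q+k)$. For this choice $\Lambda'=\tau q$, $z-\Lambda=Z$ and $\Lambda'-\tau\Lambda=\tau(2q+k)$. Completing the square in $g$, we obtain
\begin{multline*}
\dds\mathcal L+\tau\av{\Bigl(g-q+\frac{P(n)-k}2\Bigr)^2}\\
\le m-\av{\Phi''(n)|\nabla n|^2+Zn-(1+n)P(n)-\frac\tau4\bigl(2q+k-P(n)\bigr)^2}.
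\end{multline*}
We have $n=U(X)$ and $P(n)=k(X)$. So by Lemma \ref{transport} the right-hand side is at most $-m-\av{E(z,X(n))}$. By \eqref{poho}, $\av{E(z,z)}=-\av{k+\tau q^2}=-m$. This proves \eqref{lyap}.

Thus $\mathcal L$ is bounded and nonincreasing on $\R$. Both dissipation terms in \eqref{lyap} therefore tend to zero along some sequence $s_j\to+\infty$. By \eqref{gauss} we may assume that $(n,c,g)(s_j)$ converges in $C^2_{\rm loc}$ to a limit $(\bar n,\bar c,\bar g)$. Fatou's lemma and Lemma \ref{pointwise} give $\bar n=U$, and then $\bar g=q$. Hence $\Delta\bar c=\tau q-U=\Delta V$. As both $\bar c$ and $V$ vanish at infinity, $\bar c=V$. By dominated convergence, $\mathcal L(+\infty)=\mathcal L(U,V)$. The same argument gives $\mathcal L(-\infty)=\mathcal L(U,V)$. So $\mathcal L$ is constant and the dissipation vanishes for all $s$. As above, this means that $(n,c)\equiv(U,V)$.
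\end{proof}

\subsection{The linearized problem}
We keep the assumption \eqref{range} and show that the self-similar solution is nondegenerate.

\begin{proposition}\label{nondeg}
There is $\kappa_0=\kappa_0(\tau,M)\in(0,1/2)$ with the following property. Let $w$ be continuous on $(0,1]\times\R^2$, with $|w(t)|\le Ct^{-\kappa_0}\tG_t$ and
\begin{equation}\label{linmild}
\begin{aligned}
w(t)&=-\int_0^t\nabla\cdot e^{(t-s)\Delta}\bigl(w\nabla v^M+u^M\nabla\psi\bigr)(s)\dd s,\\
\psi(t)&=\frac1\tau\int_0^te^{(t-s)\Delta/\tau}w(s)\dd s .
\end{aligned}
\end{equation}
Then $w=0$.
\end{proposition}

The proof uses two quadratic inequalities. For $\tau=0$, an analogue of the second appears in \cite{CD}.

\begin{lemma}\label{quad}
Let $\rho$ and $\phi$ be smooth functions of $y$, with $\av\rho=0$, $|\rho|+|\nabla\rho|\le Ce^{-3z/5}$ and $|\phi|+|\nabla\phi|\le Ce^{-z/C}$. Put $\chi=\rho/(\gamma U)$. Then
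\[
\av{\gamma U|\nabla\chi|^2}\ge\tfrac12\av{U''\chi^2},\qquad 2\av{\rho\phi}\le\av{\rho^2/U+|\nabla\phi|^2}.
\]
\end{lemma}

\begin{proof}
For $z\ge0$ we have $1\le\gamma\le1+a$, $|U''|\le CU$ and $U\ge e^{-z}/C$. Points have zero capacity in the plane. By density in $H^1(U\dd y)$, it thus suffices to prove the first inequality for $\chi\in C_c^\infty(\R^2\setminus\{0\})$ with $\av{U'\chi}=0$.

Apply Lemma \ref{transport} to $n=U+\varepsilon U'\chi$. Then $X=X(n)=z+\varepsilon\chi+O(\varepsilon^2)$ in $C^2$, and $X=z$ off the support of $\chi$. Since $\av{\Phi''(n)|\nabla n|^2}=\av{U(X)\Delta X}$, the lemma reads
\[
\mathcal G(X):=\av{U(X)(\Delta X-1)-XU'(X)}\ge m=\mathcal G(z).
\]
The first variation of $\mathcal G$ at $z$ vanishes, because $\Delta U=U'+zU''$. The coefficient of $\varepsilon^2$ is therefore
\[
\av{U'\chi\Delta\chi-U''\chi^2-\tfrac12zU'''\chi^2}=\av{\gamma U|\nabla\chi|^2-\tfrac12U''\chi^2},
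\]
and it must be nonnegative.

For the second inequality we may treat separately the radial parts of $\rho$ and $\phi$ and the parts with zero mean on circles. In the radial case let
\[
\alpha(z)=\int_0^z\rho\dd\zeta,\qquad\beta=\frac{1-z-q}{zU}.
\]
We have $(zU)'=U(1-z-q)$ and $1+q'=Z'+U\ge U$. Hence $-\beta'-U\beta^2=(1+q')/(zU)\ge1/z$. The function $\beta\alpha^2$ vanishes at $0$ and at infinity. So integrating $\rho^2/U\ge2\beta\alpha\alpha'-U\beta^2\alpha^2$ gives $\av{\rho^2/U}\ge\av{\alpha^2/z}$. The claim follows from $2\av{\rho\phi}=-2\av{\alpha\phi'}\le\av{\alpha^2/z+z\phi'^2}$.

If $\phi$ has zero mean on circles, let $\sigma=m-k$, so that $\sigma'=U$. Since $z+q-\sigma=Z(z)-Z(0)\ge0$, we have $(zU)'\le U(1-\sigma)$, and thus $zU\le\sigma(1-\sigma/2)$. By Wirtinger's and Young's inequalities,
\[
\av{|\nabla\phi|^2}\ge\av{z(\partial_z\phi)^2+\frac{\phi^2}{4z}}\ge\av{(1-\sigma)\phi\,\partial_z\phi+\frac{\sigma(2-\sigma)}{4z}\phi^2}\ge\av{U\phi^2}.
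\]
The claim now follows from $2\rho\phi\le\rho^2/U+U\phi^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Write $w=t^{-1}\rho(s,y)$ and $\psi=\phi(s,y)$. Put $\chi=\rho/(\gamma U)$ and $h=\partial_s\phi-\nabla z\cdot\nabla\phi$. Then $\av\rho=0$ and
\[
\partial_s\rho=\nabla\cdot\bigl(U\nabla(\gamma\chi-\phi)\bigr),\qquad\tau h=\Delta\phi+\rho .
\]
By \eqref{linmild} and interior estimates, $\rho$ and its derivatives are $O(e^{-\kappa_0s-3z/5})$, while $\phi$ and its derivatives are $O(e^{-\kappa_0s-z/C})$. Consider the quadratic part of $\mathcal L$,
\[
\mathcal Q=\tfrac12\av{\rho^2/U-2\rho\phi+|\nabla\phi|^2}+\tfrac12\av{\rho\chi}.
\]
By Lemma \ref{quad}, $\mathcal Q\ge\frac12\av{\gamma U\chi^2}$. As in Lemma \ref{identity}, the derivative of the first average, including its factor $\frac12$, is
\[
-\av{U|\nabla(\gamma\chi-\phi)|^2}-\tau\av{h^2}-\av{\rho\nabla z\cdot\nabla\phi}.
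\]
Using $U\nabla\chi=\nabla(U\chi)+\rho\nabla z$, we also find
\[
\dds\tfrac12\av{\rho\chi}=-\av{U\nabla\chi\cdot\nabla(\gamma\chi)}+\av{U\chi(\rho-\tau h)}+\av{\rho\nabla z\cdot\nabla\phi}.
\]
We add the two and maximize over $h$. This gives
\[
\mathcal Q'\le-\av{\gamma U|\nabla\chi|^2}+\tfrac12\av{\bigl[(zU\gamma')'+(2\gamma+\tfrac\tau2)U^2\bigr]\chi^2}.
\]
From the definitions of $Z$ and $\Theta$,
\[
\gamma Z'+\Theta'=\gamma^2+z\gamma\gamma'-2\gamma'-z\gamma''-(2\gamma+\tfrac\tau2)U .
\]
Since $U''=(\gamma^2-\gamma')U$, the square bracket equals $U''-U(\gamma Z'+\Theta')$. The function $\gamma Z'+\Theta'$ is positive on $[0,\infty)$, by \eqref{H2} with $\nu=1/\gamma$, and it tends to $1$ at infinity. Lemma \ref{quad} therefore gives $\mathcal Q'\le-\delta\av{\rho^2/U}$ with $\delta=\delta(\tau,M)>0$. Moreover,
\[
\frac\tau2\dds\av{\phi^2}=-\av{|\nabla\phi|^2}-\frac\tau2\av{\phi^2}+\av{\rho\phi}.
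\]
Hence $\widetilde{\mathcal Q}=\mathcal Q+\varepsilon\av{\phi^2}$ satisfies $\widetilde{\mathcal Q}'\le-3\kappa_0\widetilde{\mathcal Q}$, provided that $\varepsilon$ and $\kappa_0$ are small in terms of $\tau$ and $M$. For $s'<s$ we get $0\le\widetilde{\mathcal Q}(s)\le Ce^{-3\kappa_0(s-s')}e^{-2\kappa_0s'}$. Letting $s'\to-\infty$ gives $\rho=0$.
\end{proof}

\section{General initial data}\label{s4}

For $M=0$ we set $u^M=v^M=0$. By conservation of mass, this is the only mild solution with zero data.

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Choose $M_0\in(A(\mu),8\pi)$ and $r_0>0$ such that $\mu(B_{r_0}(x))\le M_0$ for all $x$. The measures $e^{\varepsilon\Delta}\mu$ satisfy the same bound. By Proposition \ref{decay} and \eqref{gradv}, there is $K_0$ such that $\|\nabla v(1)\|_\infty\le K_0$ for all mild solutions on $(0,1]$ with $v_0=0$ and mass at most $M_0$.

Let $(u_\varepsilon,v_\varepsilon)$ be the solution with data $(e^{\varepsilon\Delta}\mu,e^{\varepsilon\Delta}v_0)$. Let $T_\varepsilon\le1$ be the largest time up to which it exists and satisfies \eqref{K} with $K=K_0+1$. By Lemma \ref{diff} the solution continues past $T_\varepsilon$. So equality holds in \eqref{K} at $T_\varepsilon$ if $T_\varepsilon<1$.

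Suppose that $T_\varepsilon\to0$ along a sequence. Apply \eqref{scaling} with $r=\sqrt{T_\varepsilon}$ at a point $x_0$ where $r|\nabla v_\varepsilon(T_\varepsilon,x_0)|\ge K_0+\frac12$. The contribution of the initial signal to the rescaled gradient tends to zero, by the remark after \eqref{gradv}. Lemma \ref{compact} then yields a mild solution on $(0,1]$ with zero initial signal, mass at most $M_0$, and $|\nabla v(1,0)|\ge K_0+\frac12$. This contradicts the choice of $K_0$. Hence $\inf T_\varepsilon>0$, and Lemma \ref{compact} gives a solution as $\varepsilon\to0$. If $\mu(\R^2)<8\pi$, it is global by Proposition \ref{decay}.

(ii) Let $(u_1,v_1)$ and $(u_2,v_2)$ be two mild solutions, and let $d$ be the bounded function in Lemma \ref{diff}. Here $R=0$. If $d$ vanishes on some interval $(0,t_0]$, then the solutions agree there by Lemma \ref{diff}. They agree afterwards by uniqueness for bounded data. Otherwise there are $t_j\to0$ and $x_j\in\R^2$ with
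\[
d_j:=\sup_{0<t\le t_j}d(t)>0,\qquad\sqrt{t_j}\,|\nabla(v_1-v_2)(t_j,x_j)|\ge d_j/2 .
\]
Apply \eqref{scaling} with $r=\sqrt{t_j}$ and $x_0=x_j$. We obtain solutions $(u_{i,j},v_{i,j})$ on $(0,1]$ with degradation rates $\lambda_j=\lambda t_j$ and a common initial density $\mu_j$.

Along a subsequence, $\mu_j\to M\delta_{x_*}$ vaguely for some $x_*$ and some $0\le M\le A(\mu)$. Indeed, the limit is zero if $|x_j|\to\infty$. If $x_j\to\bar x$, then $\mu(B_{L\sqrt{t_j}}(x_j)\setminus\{\bar x\})\to0$ for every $L$, so only the atom at $\bar x$ can contribute. By Lemma \ref{compact} and Proposition \ref{dirac}, both sequences $(u_{i,j},\nabla v_{i,j})$ converge to $(u^M,\nabla v^M)(t,x-x_*)$.

Put $w_j=(u_{1,j}-u_{2,j})/d_j$ and $b_j=\nabla(v_{1,j}-v_{2,j})/d_j$. Then $|b_j(1,0)|\ge1/2$, and by Lemma \ref{diff},
\[
|b_j(t)|\le t^{-1/2},\qquad|w_j(t)|\le C\tG_t*\mu_j .
\]
Subtracting the integral equations gives
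\begin{equation}\label{wj}
\begin{aligned}
w_j(t)&=-\int_0^t\nabla\cdot e^{(t-s)\Delta}\bigl(w_j\nabla v_{1,j}+u_{2,j}b_j\bigr)(s)\dd s,\\
b_j(t)&=\frac1\tau\int_0^t\nabla e^{(t-s)(\Delta-\lambda_j)/\tau}w_j(s)\dd s .
\end{aligned}
\end{equation}
Exactly as in Lemma \ref{compact}, a subsequence of $(w_j,b_j)$ converges locally uniformly to some $(w,b)$, and we may pass to the limit in \eqref{wj}. After translation by $x_*$, the limit solves \eqref{linmild} with $b=\nabla\psi$ and satisfies $|w(t)|\le CM\tG_t$. Thus $w=0$; this is immediate if $M=0$ and follows from Proposition \ref{nondeg} otherwise. Then $b=0$, which contradicts $|b_j(1,0)|\ge1/2$.

(iii) Suppose that a mild solution exists. Apply \eqref{scaling} at the largest atom and let $r\to0$. Lemma \ref{compact} gives a mild solution with $\lambda=0$ and data $(A(\mu)\delta_0,0)$. This contradicts Proposition \ref{none}.
\end{proof}

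\begin{proof}[Proof of Theorem \ref{thm2}]
For $\tau\le1/2$, uniqueness follows from parts (ii) and (iii) of Theorem \ref{thm1}. Let $\tau>1/2$. The mass $4\pi m(a)$ of the profile with $U(0)=a$ is continuous in $a$ and tends to $0$ as $a\to0$. By Lemma \ref{mass}, it tends to $8\pi$ from above as $a\to\infty$. Its maximum $M^*$ therefore exceeds $8\pi$, and every value in $(8\pi,M^*)$ is taken at least twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{decay} and \eqref{gradv}, \eqref{K} holds for all $t>0$. Let $t_j\to\infty$ and $x_j\in\R^2$ be arbitrary. Rescale both $(u,v)$ and $(u^M,v^M)$ by \eqref{scaling}, with $r=\sqrt{t_j}$ and $x_0=x_j$. Along a subsequence, the two rescaled initial densities have the same vague limit, which is either $M\delta_{x_*}$ or zero. By Lemma \ref{compact} and Proposition \ref{dirac}, the two rescaled solutions have the same limit. Evaluating at $(1,0)$ proves the convergence of the two $L^\infty$ norms. The convergence in $L^1$ follows from Scheff\'e's lemma.

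Assume now that $\mu$ has a finite first moment. For large $t$, \eqref{K} holds with $K=K(\tau,M)$. Restarting the solution at a later time preserves the hypotheses, by Lemma \ref{diff}. A time shift changes $(u^M,v^M)$ only by $O(1/t)$ in the norms of the theorem. We may therefore assume that $K$, and hence $\theta$, depends only on $\tau$ and $M$.

Let $\kappa=\min\{\kappa_0,\theta/2\}$ and $d(t)=\sqrt t\,\|\nabla(v-v^M)(t)\|_\infty$. By Lemma \ref{diff} with $(u_2,v_2)=(u^M,v^M)$, it suffices to show that $t^\kappa d(t)$ is bounded. If it is not, there are $t_j\to\infty$ such that, with $d_j=d(t_j)$,
\[
t_j^\kappa d_j=\max_{0<t\le t_j}t^\kappa d(t)\to\infty .
\]
Choose $x_j$ and define $w_j$ and $b_j$ as in the proof of Theorem \ref{thm1}(ii). Now $|b_j(t)|\le t^{-1/2-\kappa}$, and Lemma \ref{diff} gives
\[
|w_j(t,x)|\le Ct^{-\kappa}\tG_t\bigl(x+x_j/\sqrt{t_j}\bigr)+R_j(t,x),
\]
where
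\[
\|R_j(t)\|_1+t\|R_j(t)\|_\infty\le\frac{Ct^{-\theta}}{t_j^\theta d_j}.
\]
The second equation in \eqref{wj} acquires a term from $v_0$, which is bounded by $C\|v_0\|_2/(t\sqrt{t_j}\,d_j)$. Both error terms tend to zero as $j\to\infty$. Since $\theta<1/2$, dominated convergence still applies in \eqref{wj}. The limit $w$ is zero if $|x_j|/\sqrt{t_j}\to\infty$. Otherwise it satisfies the hypotheses of Proposition \ref{nondeg} after a translation, so it is zero again. In both cases $b=0$, which contradicts $|b_j(1,0)|\ge1/2$.
\end{proof}

\appendix
\section{Lemmas on self-similar profiles}\label{app}

For each $a>0$, system \eqref{ode} has a unique positive solution on $[0,\infty)$ with $U(0)=a$, and $m(a)=\int_0^\infty U\dd z$ depends continuously on $a$. This is \cite[Theorem 2]{BCD}, in slightly different variables. We have $U\le ae^{-z}$, so $m(a)\le a$. Moreover,
\begin{equation}\label{qint}
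q(z)=\int_0^ze^{-\tau(z-\zeta)}U(\zeta)\dd\zeta=z\int_0^1e^{-\tau z(1-r)}U(rz)\dd r .
\end{equation}
Hence $U$ and $q/z$ are smooth and decay exponentially, together with their derivatives. Put $V(z)=\int_z^\infty q(\zeta)\zeta^{-1}\dd\zeta$. Then $U=ae^{V-V(0)-z}$, and
\[
u^M(t,x)=\frac1tU\Bigl(\frac{|x|^2}{4t}\Bigr),\qquad v^M(t,x)=V\Bigl(\frac{|x|^2}{4t}\Bigr)
\]
is a mild solution with $\lambda=0$ and data $(M\delta_0,0)$, where $M=4\pi m(a)$. By Lemma \ref{mass} below, every $M\in(0,8\pi)$ occurs.

As before, let $\gamma=1+q/z$ and $k=\int_z^\infty U\dd\zeta$. Integrating $q'=U-\tau q$ gives
\begin{equation}\label{N}
q+k+N=m,\qquad N(z):=\tau\int_0^zq\dd\zeta .
\end{equation}
Integrating $(zU)'=U(1-z-q)$ gives
\begin{equation}\label{poho}
m=\int_0^\infty(z+q)U\dd z=\int_0^\infty(k+\tau q^2)\dd z .
\end{equation}

\begin{lemma}\label{profile}
Assume that $\tau m\le1$. Then the following hold on $[0,\infty)$:
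\begin{enumerate}
\item[(i)] $\gamma$ is decreasing, $U\le\gamma k$, and $1-\tau q\ge\tau k>0$;
\item[(ii)] $U^{-1/2}$ is convex;
\item[(iii)] $1-\tau q+\bigl(\frac\tau2U-\tau^2q\bigr)k/U>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{qint}, $q/z$ is decreasing. Hence $U(z)=\int_z^\infty\gamma U\dd\zeta\le\gamma(z)k(z)$. The last inequality follows from \eqref{N}.

(ii) The second derivative of $U^{-1/2}$ has the sign of
\[
H:=z^2\bigl(\tfrac12\gamma^2+\gamma'\bigr)=\tfrac12(z+q)^2+zq'-q .
\]
We have $H(0)=0$. By \eqref{ode} and (i),
\[
H'=(z+q)(1-\tau q)-\tau zU+\tau^2zq\ge\tau z(\gamma k-U)\ge0 .
\]

(iii) By (ii), $U(\zeta)\le U(z)\bigl(1+\frac12\gamma(z)(\zeta-z)\bigr)^{-2}$ for $\zeta>z$. Integration gives $k\le2U/\gamma$. Thus $(1/k)''=U(2U-\gamma k)/k^3\ge0$.

Fix $z$, and write $k=k(z)$ and $\omega=\tau k/U(z)$. Since the function $1/k$ lies above its tangent at $z$, we have $\tau(z-\zeta)\ge\omega(1-k/k(\zeta))$. We insert this in \eqref{qint} and substitute $\xi=k(\zeta)$. This gives
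\[
(1+\omega)q(z)\le\int_k^mf(k/\xi)\dd\xi,\qquad f(r):=(1+\omega)e^{-\omega(1-r)} .
\]
For $0<r<1$, maximizing over $\omega$ shows that $f(r)\le e^{-r}/(1-r)\le1/(1-r^2)$. Equivalently, $f\le1+r^2f$. Also
\[
\int_0^1f\dd r=1+\frac1\omega\int_0^\omega te^{-t}\dd t\le1+\frac1e .
\]
Therefore $(1+\omega)q\le m-k+k\int_0^1f\dd r\le m+k/e$. Multiplying by $\tau$ gives $\tau q+\tau^2qk/U<1+\tau k/2$, which is (iii).
\end{proof}

The limit in the next lemma is known \cite[Theorem 3]{BCD}. What we need in addition is the side from which it is approached.

\begin{lemma}\label{mass}
For every $\tau>0$, $m(a)\to2$ as $a\to\infty$. If $\tau>1/2$, then $m(a)>2$ for all large $a$.
\end{lemma}

\begin{proof}
By \eqref{N} and \eqref{poho},
\begin{equation}\label{defect}
m\Bigl(1-\frac m2\Bigr)=\int_0^\infty(z-N)U\dd z .
\end{equation}
Put $\varepsilon=2/a$. Constants below depend only on $\tau$. The functions $\varepsilon U(\varepsilon\zeta)$ and $q(\varepsilon\zeta)/\zeta$ are bounded by $2$. By \eqref{ode} and the Arzel\`a--Ascoli theorem, as $\varepsilon\to0$ the pair $(\varepsilon U(\varepsilon\zeta),q(\varepsilon\zeta))$ converges locally uniformly to the solution of
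\[
\zeta\bar U'=-\bar q\bar U,\qquad\bar q'=\bar U,\qquad\bar U(0)=2,\qquad\bar q(0)=0 .
\]
This solution is $\bar U=2/(1+\zeta)^2$, $\bar q=2\zeta/(1+\zeta)$.

In particular $q(9\varepsilon)\to9/5$. Since $e^{\tau z}q$ is increasing, there is a fixed $z_0>0$ such that $q\ge3/2$ on $[9\varepsilon,z_0]$ for small $\varepsilon$. By \eqref{ode} it follows that
\[
U\le C\sqrt\varepsilon\,z^{-3/2}\ \text{ on }(0,1],\qquad U\le C\sqrt\varepsilon\,e^{-z}\ \text{ on }[1,\infty).
\]
Together with $U\le2/\varepsilon$, this gives $3/2\le m\le C$, $k\le C\sqrt{\varepsilon/z}$ and $\int zU\dd z\le C\sqrt\varepsilon$. As $0\le N\le\tau mz$, \eqref{defect} yields $|m-2|\le C\sqrt\varepsilon$.

By \eqref{N} we now have, for $0<z\le1$,
\[
|q-2|\le C\bigl(\sqrt{\varepsilon/z}+z\bigr),\qquad|N-2\tau z|\le C\bigl(\sqrt{\varepsilon z}+z^2\bigr).
\]
Hence $\int_\varepsilon^1|q-2|z^{-1}\dd z\le C$. We integrate \eqref{ode} from $z=\varepsilon$, where $\varepsilon U(\varepsilon)\to1/2$. This gives
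\[
C^{-1}\varepsilon z^{-2}\le U\le C\varepsilon z^{-2}\ \text{ on }[\varepsilon,1],\qquad U\le C\varepsilon e^{-z}\ \text{ on }[1,\infty).
\]
Inserting these bounds in \eqref{defect}, we obtain
\[
m\Bigl(1-\frac m2\Bigr)=(1-2\tau)\int_\varepsilon^1zU\dd z+O(\varepsilon),\qquad\int_\varepsilon^1zU\dd z\ge C^{-1}\varepsilon\ln\frac1\varepsilon .
\]
If $\tau>1/2$, it follows that $m(1-m/2)<0$ for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data}, Arch. Ration. Mech. Anal. 214 (2014), 717--801.
\bibitem{Bi} P. Biler, \emph{Local and global solvability of some parabolic systems modelling chemotaxis}, Adv. Math. Sci. Appl. 8 (1998), 715--743.
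\bibitem{BCD} P. Biler, L. Corrias and J. Dolbeault, \emph{Large mass self-similar solutions of the parabolic-parabolic Keller--Segel model of chemotaxis}, J. Math. Biol. 63 (2011), 1--32; arXiv:0908.4493.
\bibitem{BGK} P. Biler, I. Guerra and G. Karch, \emph{Large global-in-time solutions of the parabolic-parabolic Keller--Segel system on the plane}, Commun. Pure Appl. Anal. 14 (2015), 2117--2126.
\bibitem{BZ} P. Biler and J. Zienkiewicz, \emph{Existence of solutions for the Keller--Segel model of chemotaxis with measures as initial data}, Bull. Pol. Acad. Sci. Math. 63 (2015), 41--51.
\bibitem{BCC} A. Blanchet, E. A. Carlen and J. A. Carrillo, \emph{Functional inequalities, thick tails and asymptotics for the critical mass Patlak--Keller--Segel model}, J. Funct. Anal. 262 (2012), 2142--2230.
\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, \emph{Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations (2006), No. 44.
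\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem{CC} V. Calvez and L. Corrias, \emph{The parabolic-parabolic Keller--Segel model in $\R^2$}, Commun. Math. Sci. 6 (2008), 417--447.
\bibitem{CD} J. F. Campos and J. Dolbeault, \emph{Asymptotic estimates for the parabolic-elliptic Keller--Segel model in the plane}, Comm. Partial Differential Equations 39 (2014), 806--841.
\bibitem{CM} K. Carrapatoso and S. Mischler, \emph{Uniqueness and long time asymptotics for the parabolic-parabolic Keller--Segel equation}, Comm. Partial Differential Equations 42 (2017), 291--345.
\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. 182 (2004), 307--332.
\bibitem{CEM} L. Corrias, M. Escobedo and J. Matos, \emph{Existence, uniqueness and asymptotic behavior of the solutions to the fully parabolic Keller--Segel system in the plane}, J. Differential Equations 257 (2014), 1840--1878.
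\bibitem{DD} M. Del Pino and J. Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002), 847--875.
\bibitem{GG} I. Gallagher and T. Gallay, \emph{Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity}, Math. Ann. 332 (2005), 287--327.
\bibitem{GW} T. Gallay and C. E. Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. 255 (2005), 97--129.
\bibitem{Ho1} T. Hosono, \emph{Global existence for the fully parabolic Keller--Segel system with critical mass on the plane}, arXiv:2602.03768.
\bibitem{Ho2} T. Hosono, \emph{Boundedness of radial solutions to the parabolic-parabolic Keller--Segel system on the plane with subcritical mass}, arXiv:2610.28230.
\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.
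\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
\bibitem{Mi} N. Mizoguchi, \emph{Global existence for the Cauchy problem of the parabolic-parabolic Keller--Segel system on the plane}, Calc. Var. Partial Differential Equations 48 (2013), 491--505.
\bibitem{Na} T. Nagai, \emph{Global existence and decay estimates of solutions to a parabolic-elliptic system of drift-diffusion type in $\R^2$}, Differential Integral Equations 24 (2011), 29--68.
\bibitem{Nai} Y. Naito, \emph{Asymptotically self-similar solutions for the parabolic system modelling chemotaxis}, Banach Center Publ. 74 (2006), 149--160.
\bibitem{Ru} B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. 219 (2005), 340--367.
\end{thebibliography}
\end{document}
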